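\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\newtheorem*{aiuse}{Use of AI}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eu}{\operatorname{eu}}
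\newcommand{\op}{\mathrm{op}}
\newcommand{\ee}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\hC}{\widehat C}
\newcommand{\hPi}{\widehat\Pi}

\title[The periodicity conjecture in every period]
{Counterexamples to the periodicity conjecture\\
in every period at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Enomoto disproved the periodicity conjecture with an algebra whose simple
modules have period four. Over an algebraically closed field of
characteristic zero, we construct for every $n\geq4$ a nonperiodic algebra
whose simple modules all have period exactly $n$. For $n\geq6$, this algebra
is not even periodic up to a power of its Nakayama automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

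Consider a finite-dimensional algebra $A$ over a field $k$, with enveloping
algebra $A^{\ee}=A\otimes_kA^{\op}$. A module $M$ has \emph{period} $n$ if $n$
is the smallest positive integer with $\Omega_A^n(M)\cong M$. For an
automorphism $\sigma$ of $A$, write ${}_1A_\sigma$ for the regular bimodule
with its right action twisted by $\sigma$. One calls $A$ \emph{twisted
periodic} if
\[
 \Omega_{A^{\ee}}^n(A)\cong{}_1A_\sigma
\]
for some $n>0$ and some $\sigma$, and \emph{periodic} if one can take
$\sigma=\mathrm{id}$. A twisted periodic algebra is periodic exactly when
$\sigma$ has finite order in the outer automorphism group $\Out(A)$. If $k$ is
algebraically closed and $A$ is indecomposable, then $A$ is twisted periodic
exactly when each simple module has a period \cite[Theorem~1.4]{GSS}. A
question of Erdmann--Skowro\'nski \cite{ES} therefore takes the following
form.

\begin{conjecture}[Periodicity conjecture {\cite[Introduction]{CDIM}}]
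\label{conj:periodicity}
For finite-dimensional algebras, twisted periodicity implies periodicity.
\end{conjecture}

Enomoto \cite[Theorem~A]{Enomoto} disproved this with a $36$-dimensional
algebra whose simple modules have period four. His algebra deforms a weighted
surface algebra, and Bobi\'nski--Hartung--Schr\"oer \cite{BHS} showed that it
is a generalized Jacobian algebra. Both structures are tied to period four.

Two weaker forms of Conjecture~\ref{conj:periodicity} are not decided by
Enomoto's theorem. The conjecture could still hold for other periods, for
example for odd ones. It could also hold up to the Nakayama automorphism $\nu$,
in the sense that $\Omega^j_{A^{\ee}}(A)\cong{}_1A_{\nu^l}$ for some $j>0$ and
$l\in\mathbb Z$. This is a fractional version of the Calabi--Yau Frobenius
property of Eu--Schedler \cite{EuSchedler}. We show that both forms fail.

\begin{theoremA}[= Theorem~\ref{thm:main}]
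Let $k$ be an algebraically closed field of characteristic zero. For every
$n\geq4$ there is an indecomposable finite-dimensional Frobenius $k$-algebra
$\Lambda=\Lambda_n$ with the following properties.
\begin{enumerate}
\item Every simple $\Lambda$-module has period $n$, and
$\Omega^n_{\Lambda^{\ee}}(\Lambda)\cong{}_1\Lambda_\sigma$ for an automorphism
$\sigma$.
\item The algebra $\Lambda$ is not periodic.
\item If $n\geq6$, then $\sigma$ and the Nakayama automorphism $\nu$ generate a
free abelian subgroup of rank two in $\Out(\Lambda)$. Consequently
$\Omega^j_{\Lambda^{\ee}}(\Lambda)\not\cong{}_1\Lambda_{\nu^l}$ for all $j>0$
and $l\in\mathbb Z$.
\end{enumerate}
\end{theoremA}

We start from a graded twisted periodic algebra
$A=A_0\oplus\dots\oplus A_{\ell-1}$ with a derivation $D$ of degree $\lambda$
that is not inner on $A_0$. We deform the multiplication to
$a*b=ab+|a|\,aD(b)+\cdots$. The periods of the simple modules do not change. To
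first order, $\sigma$ moves by $\ell D$ and $\nu$ moves by
$-(\ell-1-\lambda)D$. One derivation thus gives $\sigma$ infinite order. Since
the ratio of the two coefficients depends on $\lambda$, two derivations of
different degrees make $\sigma$ and $\nu$ independent. Segre products with
preprojective algebras raise the period one step at a time and preserve the
derivations.

\begin{remark}
Several ingredients are known. The algebras $C(h,m)$ of
Section~\ref{sec:algebras} belong to the family of stable endomorphism algebras
over plane curve singularities studied by Burban--Iyama--Keller--Reiten
\cite{BIKR}. The Segre product argument goes back to the tensor products of
homogeneous higher representation-finite algebras of Herschend--Iyama
\cite{HIfrac}. We use the mapping cone form due to Pasquali \cite{Pasquali} and
S\"oderberg \cite{Soderberg}; see also Hanihara \cite{Hanihara}. The product
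$*$ is the Jordanian deformation formula of Coll--Gerstenhaber--Giaquinto
\cite{CGG}, and the effect of cocycle twists on Nakayama automorphisms is
studied in \cite{HNUVVW}. The formulas of Section~\ref{sec:derivations} were
suggested by the twisted sectors in the Hochschild cohomology of equivariant
matrix factorizations \cite{Shklyarov}, but our proofs do not use that theory.
\end{remark}

\begin{remark}
If all simple modules have period at most two, the algebra is a self-injective
Nakayama algebra, and it is periodic by \cite{Dugas}. In characteristic zero,
the only period not treated here is therefore three. It leads to deformed mesh
algebras, which are expected to be periodic \cite{Bialkowski}. We do not decide
whether (3) can hold for $n=4$ or $5$, nor whether a symmetric counterexample
exists. Our algebras are much larger than Enomoto's, and, unlike his, they
require characteristic zero.
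\end{remark}

\begin{organization}
Section~\ref{sec:algebras} introduces the graded algebras and resolves their
simple modules. Section~\ref{sec:derivations} constructs the derivations.
Section~\ref{sec:simples} defines the deformation and shows that it preserves
the periods. Section~\ref{sec:nonperiodicity} computes $\sigma$ and $\nu$ to
first order and proves Theorem~\ref{thm:main}.
\end{organization}

\begin{conventions}
From now on $k$ is algebraically closed of characteristic zero, and
$\omega\in k$ is a primitive cube root of unity. Modules are right modules, and
paths are composed from left to right. The degree of a homogeneous element $a$
is $|a|$, and $\eu(a)=|a|a$ is the Euler derivation. The module $M(-j)$ is $M$
with all degrees raised by $j$. Simple modules are placed in degree zero, and
$T_i$ is the simple module at a vertex $i$. The Nakayama automorphism of a
Frobenius form $f$ is defined by $f(ab)=f(b\,\nu(a))$. Matrix units are written
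$E_{pq}$.
\end{conventions}

\begin{aiuse}
The constructions, the proofs and the text were produced by Claude, an AI
system. No computer algebra was used.
\end{aiuse}

\section{The graded algebras and their resolutions}
\label{sec:algebras}

We introduce graded algebras of periods four and three, and then combine them.
The following definition records the degrees that have to be tracked.

\begin{definition}
\label{def:type}
Let $n\geq3$ and $\delta>w\geq1$. A finite-dimensional nonnegatively graded
algebra $R$ has \emph{type} $(n,w,\delta)$ if the following hold.
\begin{enumerate}[label={\upshape(T\arabic*)}]
\item $R$ has a Frobenius form that vanishes outside degree $\delta-w$.
\item Each simple $R$-module $T$ admits an exact sequence of graded modules
\[
 0\to T(-\delta)\to P_{n-1}\to\dots\to P_0\to T\to0,
\]
where the $P_j$ are finitely generated projective with generators in degrees
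between $0$ and $w$, and $P_{n-1}$ is generated in degree $w$.
\end{enumerate}
\end{definition}

By (T1), $R$ vanishes above degree $\delta-w$ and has no simple projective
module. Hence (T2) gives $\Omega^n(T)\cong T(-\delta)$, and the minimal
resolution of $T$ also has the form in (T2). Every block of $R$ has the same
type as $R$.

We will pass to skew group algebras as follows.

\begin{lemma}
\label{lem:skew}
Let $R=kQ/I$ be graded with arrows in positive degrees and satisfy
\textup{(T1)}. Let a finite cyclic group $G$ act on $R$ by graded
automorphisms, and let $G_i$ be the stabilizer of a vertex $i$. Suppose that
each $T_i$ has a $G_i$-equivariant sequence as in \textup{(T2)}, except that
its left term is $T_j(-\delta)$ with $j$ in the orbit of $i$. If $G_i$ acts
trivially on both end terms, then $R\rtimes G$ has type $(n,w,\delta)$.
\end{lemma}

\begin{proof}
A Frobenius form $f$ of $R$ gives the Frobenius form
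$\sum r_gg\mapsto f(r_1)$ of $R\rtimes G$. The simple $R\rtimes G$-modules are
induced from the $R\rtimes G_i$-modules $T_i\otimes\chi$, where $\chi$ is a
character of $G_i$. As $G$ is abelian, the induced module depends only on
$\chi$ and the orbit of $i$. In characteristic zero, an $R\rtimes G_i$-module
is projective if it is projective over $R$. So tensoring the given sequence
with $\chi$ and inducing proves (T2).
\end{proof}

Let $h=2r\geq4$ be even and $m\geq3$ be odd. Grade $S=k[x,y]$ by $|x|=2$ and
$|y|=2m$, and put
\[
 g_i=y-(h+1-2i)x^m\quad(1\leq i\leq h),\qquad
 F_i=g_1\cdots g_i,\qquad F^i=g_{i+1}\cdots g_h.
\]
The $g_i$ are pairwise coprime. Let $\Gamma$ be the $S$-algebra with vertices
$0,\dots,h$, arrows $a_i:i-1\to i$ and $b_i:i\to i-1$ of degree $m$, and
relations
\[
 a_ib_i=g_ie_{i-1},\qquad b_ia_i=g_ie_i\qquad(1\leq i\leq h).
\]
The shortest path $\pi_{ij}$ from $i$ to $j$ spans $e_i\Gamma e_j$ over $S$. It
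is a basis, as the representation $a_i\mapsto E_{i-1,i}$,
$b_i\mapsto g_iE_{i,i-1}$ shows. Define $C=C(h,m)=\Gamma/(e_0,e_h)$. Reducing
the paths through $0$ and through $h$ gives
\begin{equation}
 e_iCe_j=S/\bigl(F_{\min(i,j)},F^{\max(i,j)}\bigr)\cdot\pi_{ij}.
 \label{eq:corners}
\end{equation}
In particular, $C$ is finite-dimensional. Both $\Gamma$ and $C$ have an
involution
\[
 \gamma:\quad x\mapsto-x,\quad y\mapsto y,\quad e_i\mapsto e_{h-i},\quad
 a_i\mapsto b_{h+1-i},\quad b_i\mapsto a_{h+1-i}.
\]
It satisfies $\gamma g_i=g_{h+1-i}$ and $\gamma F_i=F^{h-i}$. We put
$\hC=C\rtimes\langle\gamma\rangle$.

\begin{lemma}
\label{lem:central}
Put $N_i=N_{h-i}=(F_i-\gamma F_i)/x\in S$ for $0\leq i\leq r$. Then
\[
 N=\sum_iN_i\pi_{i,h-i}\,\gamma
\]
is a central element of $\hC$ of degree $mh-2$, and $xN=0$. Moreover,
$y^jN_re_r\ne0$ for $0\leq j<r$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:corners} gives $xN=0=Nx$. Each $N_i$ is fixed by $\gamma$,
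so $N$ commutes with $\gamma$. It also commutes with $y$ and the $e_i$. By
symmetry under $\gamma$, it remains to treat $a_i$ and $b_i$ for $i\leq r$.
With $v=(g_i-\gamma g_i)/x$ we have
\begin{align*}
 a_iN-Na_i&=(N_i-\gamma(g_i)N_{i-1})\,\pi_{i-1,h-i}\gamma
   =vF_{i-1}\,\pi_{i-1,h-i}\gamma,\\
 Nb_i-b_iN&=(N_i-g_iN_{i-1})\,\pi_{i,h+1-i}\gamma
   =vF^{h+1-i}\,\pi_{i,h+1-i}\gamma.
\end{align*}
Both vanish by \eqref{eq:corners}.

If $y^jN_re_r=0$, then $y^j(F_r-F^r)=x(uF_r+u'F^r)$ for homogeneous
$u,u'\in S$. So $F^r$ divides the nonzero polynomial $y^j-xu$, which forces
$j\geq r$.
\end{proof}

\begin{proposition}
\label{prop:C}
The algebras $C$ and $\hC$ have type $(4,2m+2,2mh)$.
\end{proposition}

\begin{proof}
Put $w=2m+2$ and $\delta=2mh$. We first find the socle, and then resolve the
simple modules.

\medskip
\noindent\textbf{Step 1: The Frobenius form.}
For $j>i$, right multiplication by $\pi_{ji}$ from $e_iCe_j$ to $e_iCe_i$ is
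the map $S/(F_i,F^j)\to S/(F_i,F^i)$ given by $F^i/F^j$. It is injective,
because $F^i/F^j$ is coprime to $F_i$. The case $j<i$ is symmetric. Hence
$\soc(e_iC)$ lies in the socle of the complete intersection
$e_iCe_i=S/(F_i,F^i)$, which is one-dimensional of degree
$2mh-|x|-|y|=\delta-w$. Thus $\soc(e_iC)\cong T_i(w-\delta)$. Choose a linear
form supported in degree $\delta-w$ and nonzero on each of these socles. Its
kernel contains no nonzero right ideal, which proves (T1).

\medskip
\noindent\textbf{Step 2: The resolutions.}
Put $x_i=xe_i$. Eliminating $y$ by $ye_i=b_ia_i+(h+1-2i)x_i^m$ presents $C$ as
the Jacobian algebra of the potential
\[
 W=\sum_{i=1}^{h-1}\Bigl(x_i(b_ia_i-a_{i+1}b_{i+1})
   +\frac2{m+1}x_i^{m+1}\Bigr),
\]
where $a_1=b_1=a_h=b_h=0$. This potential has degree $w$. For a self-injective
Jacobian algebra, the complex
\[
 e_iC(-w)\to\bigoplus_{\alpha:j\to i}e_jC(|\alpha|-w)
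 \to\bigoplus_{\beta:i\to j}e_jC(-|\beta|)\to e_iC\to T_i\to0
\]
is exact \cite[Theorem~3.7]{HIqp}. Its maps are given by the arrows $\alpha$,
the second derivatives of $W$, and the arrows $\beta$. The first map has kernel
$\soc(e_iC)(-w)\cong T_i(-\delta)$, so $C$ satisfies (T2).

The involution $\gamma$ fixes only the vertex $r$. It permutes the arrows up to
sign and fixes $W$. So it acts on the complex for $i=r$, with its given action
on the two outer copies of $e_rC$. By Lemma~\ref{lem:central}, the element
$y^{r-1}N_re_r$ of degree $\delta-w$ spans $\soc(e_rC)$, and $\gamma$ fixes it.
Lemma~\ref{lem:skew} now applies to $\hC$.
\end{proof}

For the second family, let $\ell\geq2$ and $h=2\ell$. The quotient $\Pi=C/(x)$
is the preprojective algebra of type $A_{2\ell-1}$. We regrade it so that the
arrows have degree one and $|y|=2$. By \eqref{eq:corners}, $y^j\neq0$ in $\Pi$
for $j<\ell$. Choose $\alpha\in k$ with $\alpha^{2\ell}=-1$, and define an
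automorphism of finite order by
\[
 \theta(e_i)=e_{h-i},\qquad\theta(a_i)=\alpha b_{h+1-i},\qquad
 \theta(b_i)=\alpha a_{h+1-i},\qquad\theta(y)=\alpha^2y.
\]
Put $\hPi(\ell,\alpha)=\Pi\rtimes\langle\theta\rangle$. The element $y^j$ is
central in this algebra whenever $\alpha^{2j}=1$.

\begin{proposition}
\label{prop:Pi}
The algebra $\hPi(\ell,\alpha)$ has type $(3,2,2\ell)$.
\end{proposition}

\begin{proof}
We recall the following facts; see \cite{BBK}. The algebra $\Pi$ is Frobenius,
with $\soc(e_i\Pi)\cong T_{h-i}(2-h)$, and there are exact sequences
\[
 0\to\soc(e_i\Pi)(-2)\to e_i\Pi(-2)\to(e_{i-1}\Pi\oplus e_{i+1}\Pi)(-1)
 \to e_i\Pi\to T_i\to0.
\]
The generator of $e_i\Pi(-2)$ corresponds to the relation
$b_ia_i-a_{i+1}b_{i+1}$, and the generators of the next term correspond to the
arrows starting at $i$. This makes the sequence equivariant for the stabilizer
of $i$.

For $i\neq\ell$, the stabilizer is generated by $\theta^2$, which acts in
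degree $j$ by $\alpha^{2j}$. It acts on the left term by $\alpha^{4\ell}=1$.
For $i=\ell$, the automorphism $\theta$ multiplies the relation by $-\alpha^2$
and the socle element $y^{\ell-1}e_\ell$ by $\alpha^{2\ell-2}$. It acts on the
left term by $-\alpha^{2\ell}=1$. Now apply Lemma~\ref{lem:skew}.
\end{proof}

To combine these algebras, we use the quasi-Veronese algebra \cite{Mori} and
the Segre product. They are defined by
\[
 (R^{[w]})_j=\bigoplus_{0\leq p,q<w}R_{jw+q-p}E_{pq},\qquad
 (A\circ B)_j=A_j\otimes_kB_j.
\]
An element of $R_{jw}$ is regarded as a scalar matrix in $(R^{[w]})_j$.

\begin{proposition}
\label{prop:segre}
\leavevmode
\begin{enumerate}
\item If $R$ has type $(n,w,\ell w)$, then $R^{[w]}$ has type $(n,1,\ell)$.
\item If $A$ has type $(n,1,\ell)$ and $B$ has type $(n',1,\ell)$, then
$A\circ B$ has type $(n+n'-2,1,\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
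(1) The Frobenius form of $R$, composed with the matrix trace, gives (T1). Send
a graded $R$-module $M$ to the module of row vectors with degree $j$ part
$\bigoplus_{0\leq q<w}M_{jw+q}$. This is an equivalence of graded module
categories. It takes $R(-p)$ to $E_{pp}R^{[w]}$ for $0\leq p<w$, and the shift
$(-w)$ to $(-1)$. The simple modules in degree zero correspond to the $T(-p)$
with $0\leq p<w$. Shifting the sequence for $T$ by $(-p)$ gives (T2).

(2) The tensor product of the Frobenius forms gives (T1). The simple modules of
$A\circ B$ are the tensor products $T\otimes T'$ of simple modules. Let $P$ be
the complex $P_{n-1}\to\dots\to P_0$ from the minimal resolution of $T$. Its
summands generated in degree zero form a subcomplex $Y$. So $P$ is the cone of
a chain map $\varphi:X\to Y$, where $X$ consists of projectives generated in
degree one. Both $X$ and $Y$ lie in homological degrees $0,\dots,n-2$.

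The map $\varphi$ is a quasi-isomorphism in each internal degree other than $0$
and $\ell$. In internal degree $0$, the complex $X$ vanishes and $Y$ has only
the homology $H_0=T$. In internal degree $\ell$, the complex $Y$ vanishes and
$X$ has only the homology $H_{n-2}=T$.

Choose $\varphi':X'\to Y'$ in the same way for $T'$. Tensoring in each internal
degree gives a chain map $X\circ X'\to Y\circ Y'$. Its source and target
consist of projective $A\circ B$-modules generated in degrees one and zero,
respectively. Its cone lies in homological degrees $0,\dots,n+n'-3$, and its
last term comes from $X\circ X'$. By the K\"unneth formula, the only homology
of the cone is $H_0=T\otimes T'$ and $H_{n+n'-3}=(T\otimes T')(-\ell)$. This is
(T2).
\end{proof}

\section{Derivations of positive degree}
\label{sec:derivations}

For a graded algebra $A$, let $H(A)=H^1(A_0,A)$ be the space of derivations
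$A_0\to A$ modulo the commutator maps $[c,-]$ with $c\in A$. It is a graded
module over the centre $Z(A)$. For a derivation $D$ of $A$, let $[D]\in H(A)$
be the class of its restriction to $A_0$. We construct one nonzero class for
each $n\geq4$, and two independent classes for each $n\geq6$.

We will obtain derivations of Segre products in the following way. Let
$\chi\in k^\times$, let $\partial:A\to A$ be linear of degree $\lambda$, and
let $z\in B_\lambda$. Suppose that
\begin{equation}
 \partial(aa')=\partial(a)a'+\chi^{|a|}a\,\partial(a'),\qquad
 bz=\chi^{|b|}zb
 \label{eq:segre-derivation}
\end{equation}
for homogeneous $a,a'\in A$ and $b\in B$. Then
$\partial\otimes z:a\otimes b\mapsto\partial(a)\otimes zb$ is a derivation of
$A\circ B$ of degree $\lambda$. Indeed, $|a|=|b|$ in the Segre product, so the
two powers of $\chi$ cancel.

\begin{proposition}
\label{prop:one-derivation}
For every $n\geq4$ there is an indecomposable algebra $A$ of type $(n,1,10)$
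with a derivation $D$ of degree $4$ such that $[D]\neq0$.
\end{proposition}

\begin{proof}
Take $C=C(12,5)$, which has type $(4,12,120)$. Let $\eta$ be the automorphism
$c\mapsto\omega^{|c|}\gamma(c)$, and write $\bar\varphi=\eta(\varphi)$ for
$\varphi\in S$. Then
\[
 \bar x=-\omega^2x,\quad\bar y=\omega y,\quad\bar g_i=\omega g_{13-i},\quad
 \eta(a_i)=\omega^{-1}b_{13-i},\quad\eta(b_i)=\omega^{-1}a_{13-i}.
\]
In the first three steps we construct a linear map $d:C\to C$ that commutes
with $\gamma$ and satisfies
\begin{equation}
 d(cc')=d(c)\eta(c')+c\,d(c').
 \label{eq:twisted-leibniz}
\end{equation}
The last step turns $d$ into $D$.

\medskip
\noindent\textbf{Step 1: A bracket on $S$.}
Put $\varphi^\flat=\varphi(-\omega^2x,y)$, and define polynomials
\[
 \xi(\varphi,\psi)=\frac{\varphi-\varphi^\flat}{x}\cdot
   \frac{\psi^\flat-\bar\psi}{y},\qquad
 \{\varphi,\psi\}=\xi(\varphi,\psi)-\xi(\psi,\varphi).
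\]
The product rules for the two difference quotients give the cocycle identity
\[
 \varphi\,\xi(\psi,\rho)-\xi(\varphi\psi,\rho)+\xi(\varphi,\psi\rho)
 -\xi(\varphi,\psi)\bar\rho=0.
\]
Its alternating sum over the triples $(\rho,\varphi,\psi)$,
$(\varphi,\rho,\psi)$ and $(\varphi,\psi,\rho)$ is
\begin{equation}
 \{\varphi\psi,\rho\}=\varphi\{\psi,\rho\}+\{\varphi,\rho\}\bar\psi
 +(\rho-\bar\rho)\,\xi(\varphi,\psi).
 \label{eq:bracket}
\end{equation}

\medskip
\noindent\textbf{Step 2: The left half of the quiver.}
On the generators of $\Gamma$ supported on the vertices $0,\dots,6$, define
values in $C$ by
\begin{align*}
 d(\varphi e_i)&=\omega^i\{F_i,\varphi\}\,\pi_{i,12-i},\\
 d(a_i)&=\omega^i\,\xi(F_{i-1},g_i)\,\pi_{i-1,12-i},\\
 d(b_i)&=-\omega^{i-1}\xi(g_i,F_{i-1})\,\pi_{i,13-i}.
\end{align*}
These formulas raise degrees by $48$ and give $d(e_i)=0$. By
\eqref{eq:corners}, both $F_i$ and $\bar F_i=\omega^iF^{12-i}$ annihilate
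$\pi_{i,12-i}$. So \eqref{eq:bracket} with $\rho=F_i$ proves
\eqref{eq:twisted-leibniz} on $Se_i$.

Write $F=F_{i-1}$ and $g=g_i$. The remaining relations are
$\varphi a_i=a_i\varphi$, $\varphi b_i=b_i\varphi$, $a_ib_i=ge_{i-1}$ and
$b_ia_i=ge_i$. Expand them by \eqref{eq:twisted-leibniz}, and use
$F\pi_{i-1,12-i}=0=\bar F\pi_{i,13-i}$. After cancelling a power of $\omega$,
we see that $d$ respects them provided that, respectively,
\begin{align*}
 \{Fg,\varphi\}&\equiv\{F,\varphi\}\bar g+(\varphi-\bar\varphi)\xi(F,g)
   \pmod F,\\
 \{gF,\varphi\}&\equiv g\{F,\varphi\}+(\varphi-\bar\varphi)\xi(g,F)
   \pmod{\bar F},\\
 \{F,g\}&=\xi(F,g)-\xi(g,F),\\
 \{Fg,g\}&=g\,\xi(F,g)-\bar g\,\xi(g,F).
\end{align*}
The third line is the definition of the bracket. The other three follow from
\eqref{eq:bracket}.

\medskip
\noindent\textbf{Step 3: Gluing the two halves.}
Now put $F=F_6$, so that $\bar F=\gamma F$. The polynomial $L=F+\bar F$
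satisfies $\bar L=L$. Hence $L-L^\flat$ is divisible by both $x$ and $y$. With
$v=(L-L^\flat)/xy$, we get $\{L,\varphi\}=v(\varphi-\bar\varphi)$.

Subtract from $d$ the map $c\mapsto\frac12(c\,ve_6-ve_6\,\eta(c))$. This map
also satisfies \eqref{eq:twisted-leibniz}, and it vanishes on $Se_i$ for $i<6$.
After the subtraction,
\[
 d(\varphi e_6)=\tfrac12\{F-\gamma F,\varphi\}e_6.
\]
Since $\gamma\{\varphi,\psi\}=-\{\gamma\varphi,\gamma\psi\}$, the map $d$ now
commutes with $\gamma$ on $Se_6$. We may therefore define $d$ as
$\gamma d\gamma$ on the generators supported on $6,\dots,12$. Every defining
relation of $\Gamma$ lies in one of the two halves, and $\gamma$ commutes with
$\eta$. So we obtain a map $\Gamma\to C$ that satisfies
\eqref{eq:twisted-leibniz} and commutes with $\gamma$. It vanishes on the ideal
$(e_0,e_{12})$, and hence descends to $C$.

\medskip
\noindent\textbf{Step 4: The derivation.}
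On $\hC^{[12]}$ put
\[
 \partial(c\gamma^jE_{pq})=\omega^{-q}\,d(c)\gamma^{j+1}E_{pq}.
\]
A homogeneous entry $c'$ in position $(q,q')$ has
$\omega^{|c'|}=\omega^{q'-q}$. Together with \eqref{eq:twisted-leibniz}, this
shows that $\partial$ is a derivation. Its degree is $48/12=4$.

Let $\alpha$ be a primitive eighth root of unity. Then $\alpha^{20}=-1$, and
$y^4$ is a nonzero central element of degree $4$ in $\hPi(10,\alpha)^{[2]}$.
Let $A$ be the Segre product of $\hC^{[12]}$ and $n-4$ copies of
$\hPi(10,\alpha)^{[2]}$. It has type $(n,1,10)$ by
Propositions~\ref{prop:C}--\ref{prop:segre}. By \eqref{eq:segre-derivation}
with $\chi=1$, it has the derivation
$D=\partial\otimes y^4\otimes\dots\otimes y^4$.

Consider $a=xe_1E_{02}\otimes1\otimes\dots\otimes1\in A_0$. Since
$\{g_1,x\}=-(1+\omega^2)(1-\omega)\neq0$, the element $D(a)$ is a nonzero
multiple of $\pi_{1,11}\gamma E_{02}\otimes y^4\otimes\dots\otimes y^4$. By
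\eqref{eq:corners}, it remains nonzero when the first factor is reduced modulo
the ideal $x\hC$. Every commutator $[c,a]$ vanishes under this reduction. Thus
$[D]\neq0$. Derivations preserve blocks, so we may replace $A$ by a block on
which the class is nonzero.
\end{proof}

The second construction needs a finer test for innerness.

\begin{lemma}
\label{lem:division}
Let $C=C(h,m)$ and $0\leq j\leq h-2$. There are no elements $c_i\in e_iCe_i$,
for $1\leq i\leq h-1$, such that $xc_i=y^je_i$ for all $i$ and such that, for
each $i<h-1$,
\[
 c_i\pi_{i,i+1}=\pi_{i,i+1}c_{i+1}\qquad\text{or}\qquad
 c_{i+1}\pi_{i+1,i}=\pi_{i+1,i}c_i.
\]
\end{lemma}

\begin{proof}
Suppose that they exist. We may represent them by homogeneous polynomials of
degree $2mj-2$, and we take all polynomials below to be homogeneous. By
\eqref{eq:corners}, either displayed equation says that
$c_{i+1}-c_i\in(F_i,F^{i+1})$.

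There is $c\in S$ with $c\equiv c_i$ modulo $(F_i,F^i)$ for all $i$. Indeed, if
$c$ has this property up to the index $i$, then $c_{i+1}-c=uF_i+vF^{i+1}$, and
$c+uF_i$ has the property up to $i+1$.

The nonzero polynomial $\varphi=y^j-xc$ now lies in every ideal $(F_i,F^i)$,
and its degree is less than $2m(h-1)$. Suppose that $F_{i-1}$ divides
$\varphi=uF_i+vF^i$. Then $F_{i-1}$ divides $v$. As $F_{i-1}F^i$ has degree
$2m(h-1)$, we get $v=0$, so $F_i$ divides $\varphi$. By induction $F_{h-1}$
divides $\varphi$, which is impossible by degree.
\end{proof}

\begin{proposition}
\label{prop:two-derivations}
For every $n\geq6$ there is an indecomposable algebra $A$ of type $(n,1,27)$
with derivations $D_1$ and $D_2$ of degrees $14$ and $20$ such that
$[D_1]\neq0$ and $[D_2]\notin Z(A)[D_1]$.
\end{proposition}

\begin{proof}
Take $C=C(36,3)$, which has type $(4,8,216)$. Let $B$ be the Segre product of
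$\hC^{[8]}$ and $n-6$ copies of $\hPi(27,\sqrt{-1})^{[2]}$. By
Propositions~\ref{prop:C}--\ref{prop:segre}, the algebra $A=C^{[8]}\circ B$ has
type $(n,1,27)$. We will pass to a block at the end.

\medskip
\noindent\textbf{Step 1: The derivations.}
Let $\zeta\in\{\omega,\omega^2\}$. The degrees of $y$ and of the arrows
$a_i,b_i$ are multiples of three. So a homogeneous element of $\Gamma$ or $\hC$
whose degree is not a multiple of three is divisible by $x$. We can therefore
define a map on $\Gamma$ by
\[
 d_\zeta(c)=\frac{1-\zeta^{|c|}}{1-\zeta^2}\cdot\frac cx.
\]
It is linear over $k[x^3,y]$, so it descends to $C$ by \eqref{eq:corners}. It
satisfies
\[
 d_\zeta(cc')=d_\zeta(c)c'+\zeta^{|c|}c\,d_\zeta(c'),\qquad
 d_\zeta(\pi_{ij})=0,\qquad d_\zeta(xe_i)=e_i.
\]
Using the element $N$ of Lemma~\ref{lem:central}, which has degree $106$,
define maps on $C^{[8]}$ and elements of $B$ by
\begin{align*}
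 \partial_{\zeta,1}(cE_{pq})&=\zeta^py^{19}d_\zeta(c)E_{pq},&
 z_{\zeta,1}&=\Bigl(\sum_p\zeta^{-p}yNE_{pp}\Bigr)
   \otimes y^{14}\otimes\dots\otimes y^{14},\\
 \partial_{\zeta,2}(cE_{pq})&=\zeta^py^{27}d_\zeta(c)E_{pq},&
 z_{\zeta,2}&=\Bigl(\sum_p\zeta^{-p}y^9NE_{pp}\Bigr)
   \otimes y^{20}\otimes\dots\otimes y^{20}.
\end{align*}
The first row has degree $112/8=14$, and the second has degree $160/8=20$.

We check \eqref{eq:segre-derivation} with $\chi=\zeta^8$. If $cE_{pq}$ has
degree $j$ in the quasi-Veronese algebra, then $\zeta^{p+|c|}=\chi^j\zeta^q$.
This gives the first equation. For the second, recall that $N$ is central and
$xN=0$. So $Nc\neq0$ implies $\zeta^{|c|}=1$, and then
$\zeta^{-q}=\chi^j\zeta^{-p}$. In the other factors of $B$, even powers of $y$
are central. We obtain derivations
\[
 D_1=\partial_{\omega,1}\otimes z_{\omega,1}
    -\partial_{\omega^2,1}\otimes z_{\omega^2,1},\qquad
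 D_2=\partial_{\omega,2}\otimes z_{\omega,2}.
\]

\medskip
\noindent\textbf{Step 2: Test elements.}
Lemma~\ref{lem:central} gives $y^9N\neq0$. So the idempotent
$E_{00}\otimes1\otimes\dots\otimes1$ has a primitive summand $e'\in B_0$ with
$z_{\omega,2}e'\neq0$. The elements $v_1=z_{\zeta,1}e'$ and
$v_2=z_{\zeta,2}e'$ lie in $e'Be'$ and do not depend on $\zeta$. Both are
nonzero, since $v_2$ is a multiple of $v_1$.

Fix $p\in\{0,2\}$. Put $q_i=p$ for odd $i$ and $q_i=p+3$ for even $i$. Let
$K_p\subset A_0$ consist of the elements
\begin{align*}
 &e_iE_{qq}\otimes e'&&\text{for }q\in\{q_i,q_i+2\},\\
 &\pi_{i,i\pm1}E_{q,q+3}\otimes e'&&\text{for odd $i$ and }q\in\{p,p+2\},\\
 &X_i=xe_iE_{q_i,q_i+2}\otimes e',
\end{align*}
where all vertices lie between $1$ and $35$. Both derivations vanish on the
first two rows, and
\[
 D_1(X_i)=(\omega^p-\omega^{2p})\,y^{19}e_iE_{q_i,q_i+2}\otimes v_1,\qquad
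 D_2(X_i)=\omega^py^{27}e_iE_{q_i,q_i+2}\otimes v_2.
\]

\medskip
\noindent\textbf{Step 3: Independence.}
Let $j\leq34$ and $0\neq v\in e'Be'$. We claim that no map $[c,-]$ vanishes on
the first two rows and sends every $X_i$ to $y^je_iE_{q_i,q_i+2}\otimes v$.
Suppose otherwise. Take the diagonal components of $c$ at the idempotents in
the first row, and apply a linear form on $e'Be'$ with value $1$ at $v$. This
gives elements $c_i',c_i''\in e_iCe_i$ for the positions $q_i$ and $q_i+2$.
Each of the two families commutes with the arrows $\pi_{i,i\pm1}$ for odd $i$,
and $x(c_i'-c_i'')=y^je_i$. This contradicts Lemma~\ref{lem:division}.

For $p=2$, the claim gives $[D_1]\neq0$. For $p=0$, the derivation $D_1$
vanishes on $K_0$. So $D_2-zD_1$ agrees with $D_2$ on $K_0$ for every
$z\in Z(A)$, and the claim gives $[D_2]\neq z[D_1]$.

The primitive idempotents in $K_0\cup K_2$ are connected by the other elements
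of this set, which are nonzero. Hence $K_0\cup K_2$ lies in a single block of
$A$, and both conclusions hold for that block.
\end{proof}

\section{Periodicity of the simple modules}
\label{sec:simples}

We now deform the multiplication. Throughout this section and the next, $A$ has
type $(n,1,\ell)$, and $s=\ell-1$ is its top degree. We fix a derivation $D$ of
one of the following two kinds, where $D_i$ is a derivation of degree
$\lambda_i$:
\begin{enumerate}[label={\upshape(\Roman*)}]
\item $D=D_1$, with $2\leq\lambda_1<s$;
\item $D=D_1+D_2$, with $2\leq\lambda_1<\lambda_2<s<2\lambda_1$.
\end{enumerate}
Put $\lambda=\lambda_1$. As $D$ is nilpotent, the binomial series defines, for
homogeneous $a$,
\begin{equation}
 a*b=a\cdot(1-\lambda D)^{-|a|/\lambda}(b)
 =ab+|a|\,aD(b)+\frac{|a|(|a|+\lambda)}2\,aD^2(b)+\cdots.
 \label{eq:star}
\end{equation}
We write $A^D$ for the vector space $A$ with this product.

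\begin{lemma}
\label{lem:associative}
The algebra $A^D$ is associative with unit $1$. It is the direct sum of the
subalgebra $A_0$ and the nilpotent ideal $A_{>0}$. If $A$ is indecomposable, so
is $A^D$.
\end{lemma}

\begin{proof}
In case (I), put $D'=-\lambda D$. For every $\alpha\in k$ we have
\[
 (1+D')^\alpha(bc)=\sum_j\binom\alpha jD'^j(b)\,(1+D')^{\alpha-j}(c),
\]
since this holds for positive integers $\alpha$ and both sides are polynomial
in $\alpha$. With $\alpha=-|a|/\lambda$ and $\beta=-|b|/\lambda$, it gives
\[
 a*(b*c)=\sum_j\binom\alpha j\,aD'^j(b)\,(1+D')^{\alpha+\beta-j}(c).
\]
This equals $(a*b)*c$, because $aD'^j(b)$ has degree
$-\lambda(\alpha+\beta-j)$.

In case (II), any expression containing $D$ twice has degree at least
$2\lambda>s$ and vanishes. Associativity then says that
$(a,b)\mapsto\eu(a)D(b)$ is a Hochschild $2$-cocycle. This holds for the cup
product of any two derivations.

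The statements about $1$, $A_0$ and $A_{>0}$ follow from \eqref{eq:star}. A
central idempotent $e$ of $A^D$ commutes with its degree zero part, which is an
idempotent congruent to $e$ modulo a nilpotent ideal. So $e\in A_0$. The lowest
terms of $e*a=a*e$ show that $e$ is central in $A$.
\end{proof}

In particular, $A$ and $A^D$ have the same simple modules. To compare their
resolutions, let $t$ be a central variable of degree $-1$. Let $\cA=A[t]$ be
the graded $k[t]$-algebra in which the product of homogeneous $a,b\in A$ is
$\sum_jt^j(a*b)_{|a|+|b|+j}$. We denote this product by $*$ as well. The fibres
of $\cA$ at $t=0$ and $t=1$ are $A$ and $A^D$, and
\begin{equation}
 a*b\equiv ab+|a|\,aD_t(b)\pmod{t^{2\lambda}},\qquad
 D_t=\sum_it^{\lambda_i}D_i.
 \label{eq:first-order}
\end{equation}

Let $\cM$ be a graded $\cA$-module, or a graded $\cA$-bimodule on which $t$
acts centrally, and suppose that $\cM$ is free of finite rank over $k[t]$. The
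idempotents of $A_0$ are idempotents of $\cA$. So a graded projective cover of
$\cM/t\cM$ lifts to a map $\cP\to\cM$ with $\cP$ projective. This map is
surjective by the graded Nakayama lemma, and its kernel is again free over
$k[t]$. By iteration, the minimal resolution of $\cM/t\cM$ lifts to a
projective resolution of $\cM$, which we call the \emph{lifted resolution}. It
remains exact at $t=1$. Modulo any power of $t$ it is a minimal projective
resolution, since $t$ is then nilpotent.

\begin{proposition}
\label{prop:period}
Every simple $A^D$-module has period $n$.
\end{proposition}

\begin{proof}
Let $T$ be simple, let $P_\bullet$ be its minimal graded resolution over $A$,
and let $\cP_\bullet$ be the lifted resolution of $T[t]$. For any kernel $\cM$
in $\cP_\bullet$, the fibres at $t=0$ and $t=1$ have the same composition
factors. Indeed, the multiplicities are the ranks of $\cM e$ for the primitive
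idempotents $e\in A_0$. In particular, the $n$th kernel at $t=1$ is $T$.

\medskip
\noindent\textbf{Step 1: Minimality at $t=1$.}
Since $\lambda\geq2$, the algebra $\cA/(t^2)$ is $A\otimes k[t]/(t^2)$.
Uniqueness of minimal resolutions gives
$\cP_\bullet/t^2\cP_\bullet\cong P_\bullet\otimes k[t]/(t^2)$. So the
differentials of $\cP_\bullet\otimes_{\cA}(A/\rad A)[t]$ are divisible by
$t^2$. The terms $\cP_0,\dots,\cP_{n-1}$ are generated in degrees $0$ and $1$,
so the induced differentials between them vanish. Thus the corresponding
differentials at $t=1$ are radical maps.

The projective cover of $T$ has the same dimension over $A^D$ as over $A$. So
$T$ is not projective over $A^D$, and the $n$th kernel also lies in the
radical. Hence $\Omega^n_{A^D}(T)\cong T$, and $\Omega^j_{A^D}(T)$ has the same
composition factors as $\Omega^j_A(T)$ for $j\leq n$.

\medskip
\noindent\textbf{Step 2: No shorter period.}
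By Step 1, the module $T$ has the same period $j$ over $A^D$ and over $A$, and
$j$ divides $n$. Suppose that $j<n$. Then $\Omega_A^j(T)\cong T(-i)$ with
$i\in\{0,1\}$, by (T2). Comparison with $\Omega_A^n(T)\cong T(-\ell)$ gives
$i=1$ and $n=j\ell$. Since $\ell>2$, we have $2j<n$. But $P_{2j}$ is generated
in degree $2$, contrary to (T2).
\end{proof}

\section{Nonperiodicity of the algebras}
\label{sec:nonperiodicity}

We detect outer automorphisms of $A^D$ by their classes in $H(A)$. Call an
automorphism $\varphi$ of $A^D$ \emph{almost graded} if
\[
 \varphi=(1+X)\varphi_0,
\]
where $\varphi_0$ is a graded automorphism of $A$ and the linear map $X$ raises
degrees by at least $\lambda$. These automorphisms form a group. By
\eqref{eq:star}, the restriction of $X$ to $A_0$ is a derivation modulo
$A_{\geq2\lambda}$. Let
\[
 \kappa(\varphi)\in H(A)/H(A)_{\geq2\lambda}
\]
be its class. Graded automorphisms act on $H(A)$ by conjugation, and
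\begin{equation}
 \kappa(\varphi\psi)=\kappa(\varphi)+\varphi_0\cdot\kappa(\psi).
 \label{eq:crossed}
\end{equation}

\begin{proposition}
\label{prop:automorphisms}
The algebra $A^D$ is Frobenius, and
$\Omega^n_{(A^D)^{\ee}}(A^D)\cong{}_1(A^D)_\sigma$ for an automorphism
$\sigma$. One can choose $\sigma$ and the Nakayama automorphism $\nu$ to be
almost graded, with
\[
 \kappa(\sigma)=\sum_i\ell\,[D_i],\qquad
 \kappa(\nu)=-\sum_i(s-\lambda_i)[D_i].
\]
Their graded parts $\sigma_0$ and $\nu_0$ fix each $[D_i]$.
\end{proposition}

\begin{proof}
We describe the $n$th bimodule syzygy of $A$, deform it modulo $t^{2\lambda}$,
and finally treat the Frobenius form.

\medskip
\noindent\textbf{Step 1: The graded syzygy.}
Let $P_\bullet$ be the minimal graded bimodule resolution of $A$, with $n$th
kernel $U$. The bimodule $U$ is projective on each side. For a simple module
$T$, the complex $T\otimes_AP_\bullet$ is the minimal resolution of $T$
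\cite[1.5]{Happel}. Hence $T\otimes_AU\cong T(-\ell)$. As in \cite{GSS},
comparing tops shows that $U$ is free as a left module on one generator $u$ of
degree $\ell$. Write $ua=\sigma_0(a)u$. The projective right module $U$ has
every simple module as a quotient, so it is faithful. Thus $\sigma_0$ is
injective, and it is a graded automorphism.

\medskip
\noindent\textbf{Step 2: Extending the derivations.}
By an \emph{extension} of $D_i$ to a graded bimodule $M$ we mean a linear map
$D_i:M\to M$ of degree $\lambda_i$ with
\[
 D_i(amb)=D_i(a)mb+aD_i(m)b+amD_i(b).
\]
Free bimodules have extensions, and hence so do their direct summands. Suppose
that $\pi:P\to M$ is a projective cover, that $M$ has an extension $D_i$, and
that $\nabla$ is an extension on $P$. Then $D_i\pi-\pi\nabla$ is a bimodule
map, so it lifts to an endomorphism of $P$ of degree $\lambda_i$. Adding this
lift to $\nabla$ gives an extension that commutes with $\pi$. By induction,
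each $D_i$ extends to a chain map of $P_\bullet$, and hence to $U$.

Write $D_i(u)=zu$ with $z\in A$. Applying $D_i$ to $ua=\sigma_0(a)u$ gives
$\sigma_0D_i\sigma_0^{-1}=D_i-[z,-]$. So $\sigma_0$ fixes $[D_i]$.

\medskip
\noindent\textbf{Step 3: The automorphism $\sigma$.}
For a graded bimodule $M$ with extensions of the $D_i$, put
$M^D=M\otimes k[t]/(t^{2\lambda})$. Define $k[t]$-bilinear actions by
\[
 a*m=am+|a|\,aD_t(m),\qquad m*a=ma+|m|\,mD_t(a)
\]
for homogeneous $a\in A$ and $m\in M$. This is a graded bimodule over
$\cA/(t^{2\lambda})$. Indeed, by \eqref{eq:first-order}, the axioms are the
cocycle identities for the cup products of $\eu$ and $D_i$ on the trivial
extension $A\ltimes M$.

The complex $P_\bullet^D$ resolves $\cA/(t^{2\lambda})$. Each of its terms is
free over $k[t]/(t^{2\lambda})$ and projective modulo $t$. Lifting a projective
cover and comparing dimensions shows that each term is projective. The
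resolution is minimal, since it is so modulo $t$. Let $\cU$ be the $n$th kernel
in the lifted bimodule resolution of $\cA$. Uniqueness of minimal resolutions
gives a graded isomorphism $\cU/t^{2\lambda}\cU\cong U^D$.

Lift $u$ to a homogeneous element of $\cU$. By the graded Nakayama lemma and a
comparison of ranks, it is a free generator on each side. So
$u*a=\sigma_t(a)*u$ defines a graded automorphism $\sigma_t$ of $\cA$. The
formulas for $U^D$ give $\sigma_t\equiv\sigma_0$ modulo $t^\lambda$. For
$a\in A_0$ we have $|\sigma_0(a)|=0$, and they give
\[
 \sigma_t(a)\equiv\sigma_0(a)+\ell\,\sigma_0D_t(a)\pmod{t^{2\lambda}}.
\]
Let $\sigma$ be the value of $\sigma_t$ at $t=1$. It is almost graded, and
$\kappa(\sigma)=\sum_i\ell[D_i]$ by Step 2.

At $t=1$, the lifted resolution is a projective bimodule resolution of $A^D$
with $n$th kernel ${}_1(A^D)_\sigma$. Tensoring this kernel with any simple
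module gives a simple nonprojective module. So the kernel has no nonzero
projective summand, and it is the $n$th syzygy.

\medskip
\noindent\textbf{Step 4: The automorphism $\nu$.}
Let $f$ be the form in (T1), with Nakayama automorphism $\nu_0$. The bimodule
$\Hom_k(A,k)$ is free on $f$, with $fa=\nu_0(a)f$. It has the extensions
$\psi\mapsto-\psi\circ D_i$. The argument of Step 2 shows that $\nu_0$ fixes
$[D_i]$.

Extend $f$ to a $k[t]$-linear form on $\cA$. The pairing $f(a*b)$ is
homogeneous and perfect modulo $t$, so it is perfect. Its Nakayama automorphism
$\nu_t$ is graded and congruent to $\nu_0$ modulo $t^\lambda$. For $a\in A_0$,
write $\nu_t(a)=\nu_0(a)+Y$. For homogeneous $b\in A$, the equation
$f(a*b)=f(b*\nu_t(a))$ gives
\[
 f(bY)+|b|\,f\bigl(bD_t\nu_0(a)\bigr)\equiv0\pmod{t^{2\lambda}}.
\]
Now $f(bD_i\nu_0(a))$ vanishes unless $|b|=s-\lambda_i$. Therefore
$Y\equiv-\sum_i(s-\lambda_i)t^{\lambda_i}D_i\nu_0(a)$. Setting $t=1$ completes
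the proof.
\end{proof}

The class $\kappa$ need not vanish on inner automorphisms, because central
elements of $A$ need not be central in $A^D$. The next lemma controls this.

\begin{lemma}
\label{lem:inner}
If an almost graded automorphism $\varphi$ of $A^D$ is inner, then
$\kappa(\varphi)=z'[D]$ for some $z'\in Z(A)\cap A_{>0}$.
\end{lemma}

\begin{proof}
Every unit of $A^D$ has the form $g*c$ with $g\in1+A_{>0}$ and
$c\in A_0^\times$. Conjugation by $c$ is almost graded and preserves $A_0$, so
its class is zero. By \eqref{eq:crossed}, we may assume that $\varphi$ is
conjugation by $g$. Then $\varphi=1+X$, and
\[
 g*a=(a+X(a))*g\qquad(a\in A).
\]
Let $z$ be the sum of the homogeneous components of $g$ of degree less than
$\lambda$. The terms of this equation that raise the degree of $a$ by less than
$\lambda$ show that $z$ is central in $A$. For $a\in A_0$, the equation reads
\[
 ga+\eu(z)D(a)\equiv ag+X(a)z\pmod{A_{\geq2\lambda}}.
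\]
So $X\equiv[z^{-1}g,-]+z^{-1}\eu(z)D$ on $A_0$, and we take
$z'=z^{-1}\eu(z)$.
\end{proof}

It remains to apply these computations to the derivations of
Section~\ref{sec:derivations}.

\begin{theorem}
\label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero. For every
$n\geq4$ there is an indecomposable finite-dimensional Frobenius $k$-algebra
$\Lambda=\Lambda_n$ with the following properties.
\begin{enumerate}
\item Every simple $\Lambda$-module has period $n$, and
$\Omega^n_{\Lambda^{\ee}}(\Lambda)\cong{}_1\Lambda_\sigma$ for an automorphism
$\sigma$.
\item The algebra $\Lambda$ is not periodic.
\item If $n\geq6$, then $\sigma$ and the Nakayama automorphism $\nu$ generate a
free abelian subgroup of rank two in $\Out(\Lambda)$. Consequently
$\Omega^j_{\Lambda^{\ee}}(\Lambda)\not\cong{}_1\Lambda_{\nu^l}$ for all $j>0$
and $l\in\mathbb Z$.
\end{enumerate}
\end{theorem}

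\begin{proof}
For $n=4,5$, take $A$ and $D$ from Proposition~\ref{prop:one-derivation}. This
is case (I), with $\lambda_1=4$ and $s=9$. For $n\geq6$, take $A$ and
$D=D_1+D_2$ from Proposition~\ref{prop:two-derivations}. This is case (II),
since $14<20<26<28$. Put $\Lambda=A^D$. By Lemma~\ref{lem:associative} and
Propositions~\ref{prop:period} and \ref{prop:automorphisms}, this algebra is
indecomposable and Frobenius, and (1) holds.

Suppose that $\sigma^j\nu^l$ is inner for some integers $j,l$. By
\eqref{eq:crossed}, Proposition~\ref{prop:automorphisms} and
Lemma~\ref{lem:inner}, we have
\[
 \sum_i\bigl(j\ell-l(s-\lambda_i)\bigr)[D_i]\equiv z'[D]
 \pmod{H(A)_{\geq2\lambda}}
\]
with $z'\in Z(A)\cap A_{>0}$. The right side vanishes in degree $\lambda_1$.
Since $[D_1]\neq0$, we obtain
\begin{equation}
 j\ell=l(s-\lambda_1).
 \label{eq:ratio}
\end{equation}
Taking $l=0$ shows that $\sigma$ has infinite order in $\Out(\Lambda)$. This
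proves (2).

Now let $n\geq6$. In degree $\lambda_2<2\lambda$, the right side lies in
$Z(A)[D_1]$. Since $[D_2]\notin Z(A)[D_1]$, we also have
$j\ell=l(s-\lambda_2)$. Together with \eqref{eq:ratio}, this says
$27j=12l=6l$, so $j=l=0$. Twisting the minimal bimodule resolution on both
sides by any automorphism gives another minimal resolution of $\Lambda$, so
$\sigma$ is central in $\Out(\Lambda)$. Hence $\sigma$ and $\nu$ generate a
free abelian group of rank two.

Finally, if $\Omega^j_{\Lambda^{\ee}}(\Lambda)\cong{}_1\Lambda_{\nu^l}$, then
\[
 {}_1\Lambda_{\sigma^j}\cong\Omega^{jn}_{\Lambda^{\ee}}(\Lambda)
 \cong{}_1\Lambda_{\nu^{ln}}.
\]
So $\sigma^j\nu^{-ln}$ is inner, and $j=0$. This proves (3).
\end{proof}

\end{document}
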